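# Two-sided Gaussian density bounds for stochastic heat and wave equations with Dini diffusion coefficient and measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gaussian lower and upper bounds, on every bounded time interval, for the density of the solution of $\mathcal Lu=b(u)+\sigma(u)\dot W$. The result covers the heat equation in every dimension and the wave equation in dimensions $d\le3$, under Dalang's condition alone. The drift is measurable with linear growth, and $\sigma$ is bounded, elliptic and Dini continuous. For bounded drift we obtain the optimal constants in the exponent. We also show that the Dini condition cannot be weakened.

## 1. Introduction

Let $\dot W$ be a Gaussian noise, white in time and homogeneous in space, with spectral measure $\mu$. Consider
$$\mathcal Lu=b(u)+\sigma(u)\dot W. \tag{1}$$
Let $I_0(t,x)$ be the contribution of the initial data, and let $\Phi(t)$ be the variance of the solution when $b=0$ and $\sigma=1$. For the heat and wave operators, $\Phi$ is finite exactly under Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ [13]. The question is whether the density $p_{t,x}$ of $u(t,x)$ satisfies
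$$\frac{1}{C\sqrt{\Phi(t)}}\,e^{-C|y-I_0(t,x)|^2/\Phi(t)}\le p_{t,x}(y)\le \frac{C}{\sqrt{\Phi(t)}}\,e^{-|y-I_0(t,x)|^2/(C\Phi(t))},\qquad 0<t\le T. \tag{2}$$

### Previous results

**Additive noise.** D. Nualart and Quer-Sardanyons [1] treated $C^1$ drifts with bounded derivative. For the Dirichlet heat equation on $[0,1]$, their constants depend on $x$. On $\mathbb R^d$ they need a reinforced Dalang condition and a Lipschitz $b'$, and their two bounds have different variances. For the wave equation their bounds hold only for small times. In [2] they obtained the correct variance $\Phi(t)$ under Dalang's condition, again for small times.

**Multiplicative noise, heat equation.** Kohatsu-Higa [3] proved the lower bound on an interval with white noise. E. Nualart and Quer-Sardanyons [4] proved both bounds on $\mathbb R^d$ for $b,\sigma\in C_b^\infty$ with $|\sigma|\ge c>0$. Their upper bound has $|y-I_0|-cT$ in place of $|y-I_0|$. Systems with smooth coefficients are treated in [5, 6].

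**Multiplicative noise, other operators.** Dalang and E. Nualart [7] proved a lower bound for the reduced wave equation in one space dimension, with white noise and smooth coefficients. For general constant-coefficient operators with nonnegative fundamental solution, Quer-Sardanyons [8] proved the shifted upper bound for $b,\sigma\in C_b^2$. He stated the lower bound as an open problem, and the obstruction for the wave equation is noted again in [6]. Strict positivity for smooth coefficients is proved in [9].

**Rough coefficients.** Fournier and Printems [10] proved existence of a density, without pointwise bounds, for the white-noise heat equation. They allow a measurable drift of linear growth and $\sigma$ Hölder of order greater than $1/2$.

### What is new

Theorems 1 and 2 below give the following results, which to my knowledge are new.

1. The bounds (2) hold for the wave equation with multiplicative noise in dimensions $d\le3$, for every $T$, under Dalang's condition alone. They hold for the general operators of Proposition 3(i). This answers the problem stated in [8].
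2. For additive noise, the small-time restrictions of [1, 2] are removed, also for unbounded drifts.
3. The drift need only be measurable with linear growth, and $\sigma$ need only be Dini continuous. This is new for the heat equation as well. The Dini condition is optimal.
4. For bounded drift the constants in the exponents are optimal. For the Dirichlet problem all constants are uniform up to the boundary.

The proof does not use Malliavin calculus. We freeze $\sigma$ along the field obtained by switching off the forcing, as in [3, 4]; a related one-step approximation is used in [10]. We do this at every dyadic scale of the *remaining variance* and compare consecutive scales, in the spirit of the parametrix method. The lower bound also uses a Girsanov control, a classical idea for diffusions (see [11]). For the role of the Dini condition in finite dimensions, see [12] and the counterexample of Il'in cited there.

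## 2. Setting and results

**Noise.** Let $\mu\neq0$ be a symmetric nonnegative tempered measure on $\mathbb R^d$ whose Fourier transform $\Lambda$ is a nonnegative measure. Let $\mathcal H$ be the real Hilbert space of those $\psi\in L^2(\mu;\mathbb C)$ with $\psi(-\xi)=\overline{\psi(\xi)}$. We identify a finite signed measure $\nu$ with $\hat\nu(\xi)=\int e^{-i\xi\cdot y}\nu(dy)$, so that $\|\nu\|^2=\int|\hat\nu|^2d\mu$. Space-time white noise corresponds to $\mu=(2\pi)^{-d}d\xi$.

The noise $W$ is a cylindrical Wiener process on $\mathcal H^\ell$ relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. This is the standard framework of [13, 14].

**Kernel.** Let $\mathcal O\subset\mathbb R^d$ be a Borel set, and let $\Gamma_s(x,dy)$ be a Borel kernel of nonnegative measures on $\mathcal O$. Put
$$\Phi_x(t)=\int_0^t\|\Gamma_s(x,\cdot)\|^2ds,\qquad \Psi_x(t)=\int_0^t\Gamma_s(x,\mathcal O)\,ds,\qquad \Phi^*(t)=\sup_x\Phi_x(t).$$
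We assume that for some $K\ge1$ and $\kappa\in(0,1]$, and for all $(t,x)\in(0,T]\times\mathcal O$:

- **(K1)** $\Gamma_t(x,\mathcal O)\le K$ and $0<\Phi_x(t)\le K$.
- **(K2)** $\Psi_x(t)\le K\Phi_x(t)^{(1+\kappa)/2}$.
- **(K3)** $\min\{\Phi^*(t),\Phi_x(T)\}\le K\Phi_x(t)$.

Proposition 3 shows that these conditions are automatic in the standard examples.

**Coefficients.** We allow systems of $m$ equations. The functions $I_0(s,y)\in\mathbb R^m$, $b(s,y,v)\in\mathbb R^m$ and $\sigma(s,y,v)\in\mathbb R^{m\times\ell}$ are Borel. A *modulus* is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We assume, for all values of the arguments:

- **(C1)** $|I_0|\le K$ and $|b(s,y,v)|\le K(1+|v|)$.
- **(C2)** $\lambda_-|\theta|^2\le\langle\sigma(s,y,v)^{\mathsf T}\theta,\sigma(s,y',v')^{\mathsf T}\theta\rangle\le\lambda_+|\theta|^2$ for $\theta\in\mathbb R^m$, where $0<\lambda_-\le\lambda_+<\infty$.
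- **(C3)** $|\sigma(s,y,v)-\sigma(s,y,v')|\le\omega(|v-v'|)$ for a modulus $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$.

For $m=\ell=1$, (C2) holds whenever $\sqrt{\lambda_-}\le\sigma\le\sqrt{\lambda_+}$. For systems it is the condition used in [6].

A *solution* is a predictable random field $u$ with $\sup_{t,x}E|u(t,x)|<\infty$ such that, for each $(t,x)$, almost surely,
$$u(t,x)=I_0(t,x)+\int_0^t\!\!\int\beta(s,y)\Gamma_{t-s}(x,dy)\,ds+\int_0^t\big[S(s,\cdot)\Gamma_{t-s}(x,\cdot)\big]dW_s. \tag{3}$$
Here and below,
$$\beta(s,y)=b(s,y,u(s,y)),\qquad S(s,y)=\sigma(s,y,u(s,y)).$$
For Lipschitz coefficients, existence and uniqueness in the standard examples are classical [13–15]. Our theorem applies to every solution, on any filtered probability space, and does not use uniqueness.

**Theorem 1.** *Assume (K1)–(K3) and (C1)–(C3), and let $u$ be a solution. For every $(t,x)\in(0,T]\times\mathcal O$, the random vector*
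$$X=\frac{u(t,x)-I_0(t,x)}{\sqrt{\Phi_x(t)}}$$
*has a continuous density $f$. There is a constant $C$, depending only on $m,T,K,\kappa,\lambda_\pm,\omega$, such that the following hold for all $z\in\mathbb R^m$.*

*(a) We have*
$$C^{-1}e^{-C|z|^2}\le f(z)\le Ce^{-|z|^2/C}.$$

*(b) If moreover $|b|\le K$, then*
$$\exp\Big(-\frac{|z|^2}{2\lambda_-}-C(1+|z|)\Big)\le f(z)\le\exp\Big(-\frac{|z|^2}{2\lambda_+}+C(1+|z|)\Big).$$

Part (a) is (2) after a change of variables. It also gives $|EX|\le C$ and $E|X-EX|\asymp1$. So for $m=1$ the bounds can be centred at $Eu(t,x)$ and given the prefactor $E|u(t,x)-Eu(t,x)|/\Phi_x(t)$. This is the form used in [1, 2].

Constant coefficients show that in (b) the numbers $\lambda_\pm$ and the linear order of the correction cannot be improved. For scalar additive noise and bounded drift, (b) says that $\log f(z)=-z^2/(2\sigma^2)+O(1+|z|)$.

**Theorem 2.** *Let $\omega$ be a modulus with $\int_0^1\omega(r)\,dr/r=\infty$. There is a continuous $\sigma:[0,1]\times\mathbb R\to[\frac12,1]$ with $|\sigma(s,v)-\sigma(s,v')|\le\omega(|v-v'|)$ and the following property. The equation*
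$$\partial_tu=\partial_x^2u+\sigma(t,u)\dot W,\qquad u(0,\cdot)=0,$$
*on $\mathbb R$ with space-time white noise has a unique solution, and $u(1,0)$ has no bounded density.*

The coefficient in Theorem 2 depends on time, as Theorem 1 allows. We make no optimality claim for autonomous $\sigma$.

**Proposition 3.** *Conditions (K1)–(K3) hold in the following cases.*

*(i) $\mathcal O=\mathbb R^d$ and $\mathcal L=\partial_t+P_0(\nabla)$ or $\mathcal L=\partial_t^2+P_1(\nabla)\partial_t+P_0(\nabla)$, with constant coefficients, provided that the fundamental solution consists of finite nonnegative measures $\Gamma(s)$ and $\Phi(T)<\infty$. Under Dalang's condition this includes the heat equation for all $d$ and the wave equation for $d\le3$.*

*(ii) The white-noise heat equation on $\mathcal O=(0,1)$. Here $\Phi_x(t)\asymp\min\{\sqrt t,x,1-x\}$ for Dirichlet conditions, and $\Phi_x(t)\asymp\sqrt t$ for Neumann conditions.*

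*Proof.* (i) Nothing depends on $x$, so (K3) is trivial. Let $i=0$ for the first type of operator and $i=1$ for the second. The function $s\mapsto\widehat{\Gamma(s)}(\xi)$ solves a linear ODE with initial data $1$, respectively $(0,1)$. Hence it equals $s^i(1+O(s))$, locally uniformly in $\xi$.

Taking $\xi=0$ gives $\Gamma(s,\mathbb R^d)\le Cs^i$, so $\Psi(t)\le Ct^{i+1}$. Integrating over a ball of positive $\mu$-measure gives $\Phi(t)\ge ct^{2i+1}$ for small $t$, and then on $(0,T]$ by monotonicity. Thus (K1) and (K2) hold with $\kappa=1/(2i+1)$.

(ii) Let $G_s(x,y)$ be the heat kernel, so that $\Phi_x(t)=\int_0^tG_{2s}(x,x)ds$. In the Neumann case, the method of images gives $G_{2s}(x,x)\asymp s^{-1/2}$ for $s\le T$, and $\Psi_x(t)=t$.

In the Dirichlet case put $\varrho=\min\{x,1-x\}$. We have $G_s(x,x)\le(4\pi s)^{-1/2}$ and $\int_0^\infty G_s(x,x)ds=x(1-x)$. For $s\le\varrho^2$, comparison with the interval $(x-\sqrt s,x+\sqrt s)$ and scaling give $G_s(x,x)\ge cs^{-1/2}$. Hence $\Phi_x(t)\asymp\min\{\sqrt t,\varrho\}$. Also $\Psi_x(t)\le\min\{t,x(1-x)/2\}$.

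In both cases (K1)–(K3) follow with $\kappa=1$. ∎

## 3. Preliminaries

In Sections 3–6, the positive constants $c,C$ depend only on the parameters listed in Theorem 1.

We use the following standard fact. Let $M$ be a continuous $\mathbb R^m$-valued martingale started from $0$ at time $s$, with total quadratic variation at most $a^2$. Then its terminal value satisfies
$$E[e^{c|M|^2/a^2}\mid\mathcal F_s]\le C,\qquad \|M\|_{L^p}\le Ca\sqrt p\quad(p\ge2). \tag{4}$$

**Lemma 4.** *Let $\nu\ge0$ be a finite measure with $\|\nu\|<\infty$, and let $F$ be a bounded Borel vector-valued function. Then $\|F\nu\|\le\|F\|_\infty\|\nu\|$. Moreover:*

*(i) If $a\le F(y)\cdot F(y')\le a'$ for all $y,y'$, then $a\|\nu\|^2\le\|F\nu\|^2\le a'\|\nu\|^2$.*

*(ii) Suppose that $F$ is random and jointly measurable, that $\mathcal A$ is a $\sigma$-field, and that $E[|F(y)|^2\mid\mathcal A]\le a$ a.s. for each $y$. Then $E[\|F\nu\|^2\mid\mathcal A]\le a\|\nu\|^2$.*

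*Proof.* The function $\Lambda_\varepsilon(y)=\int e^{i\xi\cdot y-\varepsilon|\xi|^2}\mu(d\xi)$ is bounded and continuous. It is nonnegative, being the convolution of $\Lambda$ with a Gaussian. By Fubini's theorem,
$$\iint F(y)\cdot F(y')\Lambda_\varepsilon(y-y')\,\nu(dy)\nu(dy')=\int|\widehat{F\nu}|^2e^{-\varepsilon|\xi|^2}d\mu .$$
The right side increases to $\|F\nu\|^2$ as $\varepsilon\downarrow0$. All the claims follow by comparison with the case $F=1$. For (ii), use $2F(y)\cdot F(y')\le|F(y)|^2+|F(y')|^2$. ∎

Write $\mathcal Gw(s,y)=\int_0^s\!\int w(r,y')\Gamma_{s-r}(y,dy')dr$. Integrals of $\beta$ are set to $0$ on the null events where they do not converge absolutely. Then
$$Z=u-I_0-\mathcal G\beta$$
is a jointly measurable version of the stochastic integral in (3).

**Lemma 5.** *For every probability $Q\ll P$, every $p\ge1$ and every $s_1\le T$,*
$$\sup_{s\le s_1,\,y}\|\beta(s,y)\|_{L^p(Q)}\le C\Big(1+\sup_{s\le s_1,\,y}\|Z(s,y)\|_{L^p(Q)}\Big),$$
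*with $C$ independent of $Q$ and $p$. In particular, $\|\beta(s,y)\|_{L^p(P)}\le C\sqrt p$ for $p\ge2$.*

*Proof.* The field $w=1+|u|$ satisfies $w\le1+K+|Z|+K\mathcal Gw$. By (K1), $\mathcal G^n1\le(KT)^n/n!$. Hence $(K\mathcal G)^nw(s,y)\to0$ in $L^1(P)$, and iteration gives
$$w(s,y)\le\sum_{n\ge0}(K\mathcal G)^n(1+K+|Z|)(s,y).$$
This holds $P$-a.s., hence $Q$-a.s. Now apply Minkowski's inequality in $L^p(Q)$. The last claim follows from (4) and Lemma 4. ∎

Let $g(A,\cdot)$ be the centred Gaussian density with covariance $A$, and let $\gamma_v=g(v\,\mathrm{Id},\cdot)$.

**Lemma 6.** *If $A,A'$ are symmetric with spectra in $[\lambda_-r^2/4,\lambda_+r^2]$, then*
$$|g(A,w)-g(A',w')|\le Cr^{-m}\Delta\,\big(e^{-c|w|^2/r^2}+e^{-c|w'|^2/r^2}\big),$$
*where $\Delta=\min\{1,\ |w-w'|/r+|A-A'|/r^2\}$.*

*Proof.* By scaling, take $r=1$. If $\Delta=1$, bound each density separately. Otherwise apply the mean value theorem on the segment from $(A,w)$ to $(A',w')$. Since $|w-w'|\le1$, the first derivatives of $g$ on this segment are at most $Ce^{-c|w|^2}$. ∎

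## 4. Freezing at dyadic scales

Fix $(t,x)$ and put $r_k=2^{-k}$. The function $\Phi_x$ is continuous, nondecreasing, zero at $0$ and positive on $(0,T]$. So we can choose $0=t_0<t_1<\cdots\uparrow t$ with
$$\Phi_x(t-t_k)=r_k^2\,\Phi_x(t).$$
Write $E_k=E[\,\cdot\mid\mathcal F_{t_k}]$. We claim that
$$\Phi^*(t-t_k)\le Cr_k^2,\qquad \sup_y\Psi_y(t-t_k)\le Cr_k^{1+\kappa},\qquad \frac{\Psi_x(t-t_k)}{\sqrt{\Phi_x(t)}}\le Cr_k^{1+\kappa}. \tag{5}$$
If $Kr_k^2<1$, then $K\Phi_x(t-t_k)<\Phi_x(T)$, so (K3) forces $\Phi^*(t-t_k)\le K\Phi_x(t-t_k)\le K^2r_k^2$. Otherwise $\Phi^*\le K\le K^2r_k^2$. The other two bounds follow from (K2) and (K1).

### The Itô process

Put
$$\nu_s=\Phi_x(t)^{-1/2}\Gamma_{t-s}(x,\cdot),\qquad j(s)=\|\nu_s\|^2,\qquad H_s=S(s,\cdot)\nu_s .$$
Then $\int_{t_k}^tj(s)ds=r_k^2$. We ignore the null set of times where $j=\infty$, and regard $H_s$ as an operator $\mathcal H^\ell\to\mathbb R^m$ with the Hilbert–Schmidt norm. By (C2) and Lemma 4(i),
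$$\lambda_-j(s)\,\mathrm{Id}\le H_sH_s^*\le\lambda_+j(s)\,\mathrm{Id}. \tag{6}$$
Define
$$Y_k=\int_0^{t_k}H_s\,dW_s+\int_0^{t_k}\!\!\int\beta(s,y)\,\nu_s(dy)ds,\qquad D_k=\frac1{r_k}\int_{t_k}^{t_{k+1}}\!\!\int|\beta(s,y)|\,\nu_s(dy)ds .$$
Then $Y_0=0$ and $Y_k\to X$ a.s.

### The frozen field

For $s\in[t_k,t]$ let
$$u^k(s,y)=I_0(s,y)+\int_0^{t_k}\!\!\int\beta(r,y')\Gamma_{s-r}(y,dy')dr+E_kZ(s,y).$$
We take a version that is $\mathcal B\otimes\mathcal F_{t_k}$-measurable, which exists by a monotone class argument. Put
$$V^k(s,y)=\int_{t_k}^s\!\int\beta(r,y')\Gamma_{s-r}(y,dy')dr,\qquad Z^k=u-u^k-V^k .$$
For each $(s,y)$, $Z^k(s,y)$ is a.s. the part of the stochastic integral in (3) over $[t_k,s]$. By the Itô isometry and (5),
$$E_k|Z^k(s,y)|^2\le Cr_k^2. \tag{7}$$

Let $S^k(s,y)=\sigma(s,y,u^k(s,y))$ and $H^k_s=S^k(s,\cdot)\nu_s$. The operators $H^k_s$ are $\mathcal F_{t_k}$-measurable and also satisfy (6). Define
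$$A_k=\int_{t_k}^tH^k_s(H^k_s)^*ds,\qquad g_k(z)=g(A_k,z-Y_k).$$
The spectrum of $A_k$ lies in $[\lambda_-r_k^2,\lambda_+r_k^2]$. The random density $g_k$ is the Gaussian prediction of the law of $X$ made at time $t_k$.

### The error terms

Put
$$\varepsilon_k=\omega(r_k)+r_k^{\kappa/2}.$$
The Dini condition gives $\sum_k\varepsilon_k<\infty$. Note also that $r_k^{1/2}\le\varepsilon_k$. Define
$$e_k^2=r_k^{-2}\int_{t_k}^t\|H_s-H_s^k\|^2ds,\qquad \bar e_k^2=r_k^{-2}\int_{t_k}^t\big\|(S-S^k)(s,\cdot)\mathbf 1_{\{|V^k(s,\cdot)|>r_k\}}\nu_s\big\|^2ds,$$
$$B_k=\bar e_k^2+\bar e_{k+1}^2+\mathbf 1_{\{D_k>r_k^{\kappa/2}\}} .$$
By Lemma 4, $0\le B_k\le C$.

Where $|V^k|\le r_k$, concavity of $\omega$ gives
$$|S-S^k|\le\omega(r_k+|Z^k|)\le\omega(r_k)(1+|Z^k|/r_k).$$
So (7) and Lemma 4(ii) yield
$$E_ke_k^2\le C\omega(r_k)^2+2E_k\bar e_k^2. \tag{8}$$

The variable $B_k$ accounts for unusually large values of the drift. To estimate it, fix
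$$q=4(m+1)/\kappa,$$
and for $Q\ll P$ let $U(Q)=\sup_{s\le t,\,y}\|\beta(s,y)\|_{L^q(Q)}$. Minkowski's inequality and (5) give
$$\|V^k(s,y)\|_{L^q(Q)}\le CU(Q)r_k^{1+\kappa},\qquad \|D_k\|_{L^q(Q)}\le CU(Q)r_k^\kappa .$$
By Markov's inequality and Lemma 4(ii), applied under $Q$,
$$E_QB_k\le CU(Q)^qr_k^{q\kappa/2}=CU(Q)^q\,r_k^{2m+2}. \tag{9}$$
If $|b|\le K$, then $|V^k|\le Cr_k^{1+\kappa}$ and $D_k\le Cr_k^\kappa$ pointwise. In that case there is a constant $k_0$ such that
$$B_k=0\quad\text{for }k\ge k_0. \tag{10}$$

### The key estimate

**Proposition 7.** *There are constants $C,L$ such that, for every $k\ge0$ and $z\in\mathbb R^m$, almost surely,*
$$|E_kg_{k+1}(z)-g_k(z)|\le C\varepsilon_k\,(\gamma_{Lr_k^2}*g_k)(z)+Cr_k^{-m}\sqrt{E_kB_k}. \tag{11}$$

*Proof.* Write $r=r_k$, and put
$$\tilde Y=Y_k+\int_{t_k}^{t_{k+1}}H_s^k\,dW_s,\qquad \tilde A=\int_{t_{k+1}}^tH^k_s(H_s^k)^*ds .$$
Given $\mathcal F_{t_k}$, the matrix $\tilde A$ is known, and $\tilde Y-Y_k$ is centred Gaussian with covariance $A_k-\tilde A$. Hence
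$$E_k\,g(\tilde A,z-\tilde Y)=g_k(z).$$
Lemma 6 and the Cauchy–Schwarz inequality therefore give
$$|E_kg_{k+1}(z)-g_k(z)|\le Cr^{-m}(E_k\Delta^2)^{1/2}(E_k\Xi^2)^{1/2}, \tag{12}$$
where
$$\Delta=\min\Big\{1,\frac{|Y_{k+1}-\tilde Y|}r+\frac{|A_{k+1}-\tilde A|}{r^2}\Big\},\qquad \Xi=e^{-c_0|z-Y_{k+1}|^2/r^2}+e^{-c_0|z-\tilde Y|^2/r^2}.$$
The constant $c_0>0$ may be taken as small as we wish.

*The factor $\Delta$.* By (6) and Cauchy–Schwarz,
$$|A_{k+1}-\tilde A|\le C\int_{t_{k+1}}^t\sqrt{j(s)}\,\big(\|H^{k+1}_s-H_s\|+\|H_s-H^k_s\|\big)ds\le Cr^2(e_k+e_{k+1}).$$
Also
$$|Y_{k+1}-\tilde Y|\le\Big|\int_{t_k}^{t_{k+1}}(H_s-H_s^k)\,dW_s\Big|+rD_k .$$
The Itô isometry, and (8) at the indices $k$ and $k+1$, now give
$$E_k\Delta^2\le CE_k\big[e_k^2+e_{k+1}^2+\min\{1,D_k\}^2\big]\le C\varepsilon_k^2+CE_kB_k. \tag{13}$$

*The factor $\Xi$.* Let $N=\int_{t_k}^{t_{k+1}}H_s\,dW_s$. On $\{D_k\le1\}$ we have
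$$|z-Y_{k+1}|^2\ge\tfrac13|z-Y_k|^2-|N|^2-r^2 .$$
By (4), $E_ke^{2c_0|N|^2/r^2}\le C$ if $c_0$ is small. The same argument applies to $\tilde Y$, with no drift term. Since $\mathbf 1_{\{D_k>1\}}\le B_k$, we obtain
$$E_k\Xi^2\le Ce^{-2c_0|z-Y_k|^2/(3r^2)}+CE_kB_k. \tag{14}$$

Insert (13) and (14) into (12). As $\varepsilon_k$ and $B_k$ are bounded,
$$|E_kg_{k+1}(z)-g_k(z)|\le C\varepsilon_kr^{-m}e^{-c_0|z-Y_k|^2/(3r^2)}+Cr^{-m}\sqrt{E_kB_k}.$$
Finally, with $L=3/(2c_0)$,
$$(\gamma_{Lr^2}*g_k)(z)=g(A_k+Lr^2\mathrm{Id},\,z-Y_k)\ge cr^{-m}e^{-c_0|z-Y_k|^2/(3r^2)}.\qquad∎$$

This argument uses no continuity of $u$ in $(s,y)$ and no regularity of $j$. That is why Dalang's condition suffices, and why the heat and wave equations can be treated together.

## 5. Existence of the density and the upper bounds

Let $f_k(z)=Eg_k(z)$. This is the continuous density of $Y_k+A_k^{1/2}\mathcal N$, where $\mathcal N$ is an independent standard Gaussian vector. These random vectors converge in law to $X$.

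### The upper bound in (a)

By Lemma 5, $U(P)\le C$. Taking expectations in (11) and using (9), we get
$$|f_{k+1}-f_k|\le C\varepsilon_k\,\gamma_{Lr_k^2}*f_k+Cr_k. \tag{15}$$

We next give the last term Gaussian decay. By (4), (5) and Lemma 5, $\|Y_k\|_{L^p}\le C\sqrt p$ for all $p\ge2$. Hence $Ee^{c|Y_k|^2}\le C$, and
$$f_k(z)\le Cr_k^{-m}Ee^{-c|z-Y_k|^2}\le Cr_k^{-m}e^{-c|z|^2/2}.$$
Since $|f_{k+1}-f_k|\le f_{k+1}+f_k$, the last term in (15) may be replaced by
$$C\min\{r_k,\ r_k^{-m}e^{-c|z|^2/2}\}\le Cr_k^{1/2}e^{-c|z|^2/(4m+4)} .$$
Here we used $\min\{a,a'\}\le a^{1-\tau}(a')^\tau$ with $\tau=1/(2m+2)$.

For a large constant $v_0$, put
$$v_{k+1}=v_k+Lr_k^2,\qquad w_k(z)=e^{-|z|^2/(2v_k)}.$$
Then $v_k\uparrow v_\infty<\infty$, $f_0\le Cw_0$, and
$$|f_{k+1}-f_k|\le C\varepsilon_k\big(\gamma_{Lr_k^2}*f_k+w_0\big). \tag{16}$$
We have $w_k\le w_{k+1}$ and $\gamma_{Lr_k^2}*w_k=(v_k/v_{k+1})^{m/2}w_{k+1}\le w_{k+1}$. So the numbers $M_k=1+\sup_z f_k(z)/w_k(z)$ satisfy
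$$M_{k+1}\le(1+C\varepsilon_k)M_k .$$
They are bounded, because $\sum\varepsilon_k<\infty$. Then (16) gives $|f_{k+1}-f_k|\le C\varepsilon_kw_\infty$.

Thus $f_k$ converges uniformly and in $L^1$ to a continuous function $f\le Cw_\infty$. This limit is the density of $X$. ∎

### The upper bound in (b)

Fix $z$. Put $R=1+|z|$, $\theta=z/\lambda_+$ and $n=k_0+\lceil\log_2R\rceil$. Let
$$N_k=\sup_we^{\theta\cdot w}f_k(w).$$
Completing the square gives
$$e^{\theta\cdot w}g_n(w)\le Cr_n^{-m}\exp\big(\theta\cdot Y_n+\lambda_+r_n^2|\theta|^2/2\big).$$
The drift part of $Y_n$ is bounded by $C$, by (5). So (6) and the exponential martingale give
$$Ee^{\theta\cdot Y_n}\le\exp\big(\lambda_+(1-r_n^2)|\theta|^2/2+C|\theta|\big).$$
Therefore $N_n\le CR^m\exp(\lambda_+|\theta|^2/2+C|\theta|)$.

For $k\ge n$ we have $r_k|\theta|\le C$. By (10) and (11),
$$N_{k+1}\le\big(1+C\varepsilon_ke^{Lr_k^2|\theta|^2/2}\big)N_k\le(1+C\varepsilon_k)N_k .$$
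It follows that
$$f(z)\le Ce^{-\theta\cdot z}N_n\le CR^m\exp\Big(-\frac{|z|^2}{2\lambda_+}+C|z|\Big).$$
Since $R^m\le e^{m|z|}$, this is the required bound. ∎

## 6. The lower bounds

Put $\alpha=1$ in case (a) and $\alpha=0$ in case (b). Fix $z$, and let $R=1+|z|$. Both lower bounds follow from
$$f(z)\ge\exp\Big(-\frac{|z|^2}{2\lambda_-}-CR^{1+\alpha}\Big). \tag{17}$$

Let $n\ge1$ be an integer with
$$r_nR^q\le1. \tag{18}$$
It will be fixed in Step 4. No constant below depends on $n$ or $z$. We steer $Y_n$ to within $O(r_n)$ of $z$, and use Proposition 7 for the remaining scales.

### Step 1: the control

Put
$$\delta_k=r_k^2-r_{k+1}^2=\tfrac34r_k^2,\qquad z_k=(1-r_k^2)z,\qquad \eta_k=|Y_k-z_k|/r_k .$$
Note that $\eta_0=0$. For $k<n$ and $s\in(t_k,t_{k+1}]$ with $0<j(s)<\infty$, define
$$h_s=\frac{j(s)}{\delta_k}\,H_s^*(H_sH_s^*)^{-1}(z_{k+1}-Y_k).$$
Set $h_s=0$ at all other times. Then $h$ is predictable, and
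$$\int_{t_k}^{t_{k+1}}H_sh_s\,ds=z_{k+1}-Y_k\qquad(k<n). \tag{19}$$
Since $|z_{k+1}-Y_k|\le\delta_k|z|+r_k\eta_k$, (6) gives
$$\mathcal I_k:=\int_{t_k}^{t_{k+1}}\|h_s\|^2ds\le\frac{(\delta_k|z|+r_k\eta_k)^2}{\lambda_-\delta_k}=\frac{\delta_k|z|^2+2r_k|z|\eta_k+\frac43\eta_k^2}{\lambda_-}. \tag{20}$$

Let
$$\mathcal E=\exp\Big(\int\langle h,dW\rangle-\frac12\int\|h\|^2ds\Big).$$
The right side of (20) is finite and $\mathcal F_{t_k}$-measurable. Apply Novikov's criterion on the events $\{\eta_k\le M\}$ and let $M\to\infty$. This shows that the factor of $\mathcal E$ coming from $(t_k,t_{k+1}]$ has conditional mean one given $\mathcal F_{t_k}$.

So $Q=\mathcal E\cdot P$ is a probability equivalent to $P$. By Girsanov's theorem [16], $\tilde W=W-\int_0^\cdot h_s\,ds$ is a cylindrical Wiener process under $Q$.

### Step 2: moments under $Q$

In this step $\|\cdot\|_q$ is the norm of $L^q(Q)$. Put
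$$\Sigma_k=R+\sum_{i\le k}r_i\|\eta_i\|_q .$$

In the stochastic integral $Z(s,y)$, write $dW=d\tilde W+h\,dr$. The $\tilde W$-integral has $L^q(Q)$ norm at most $C$, by (4). By Cauchy–Schwarz, (5) and (20), the control on $(t_i,t_{i+1}]$ contributes at most
$$C\,\Phi^*(t-t_i)^{1/2}\,\mathcal I_i^{1/2}\le Cr_i(r_i|z|+\eta_i).$$
For $k<n$ and $s\le t_{k+1}$, only the indices $i\le k$ contribute, so $\|Z(s,y)\|_q\le C\Sigma_k$. Using Lemma 5 when $\alpha=1$, and $|b|\le K$ when $\alpha=0$, we get
$$\sup_{s\le t_{k+1},\,y}\|\beta(s,y)\|_q\le C\Sigma_k^\alpha .$$
Since $h$ vanishes after $t_n$, the same argument gives $U(Q)\le C\Sigma_{n-1}$.

By (19), for $k<n$,
$$Y_{k+1}-z_{k+1}=\int_{t_k}^{t_{k+1}}H_s\,d\tilde W_s+\int_{t_k}^{t_{k+1}}\!\!\int\beta(s,y)\,\nu_s(dy)ds .$$
Hence (4) and (5) give
$$\|\eta_{k+1}\|_q\le C+Cr_k^\kappa\Sigma_k^\alpha .$$
As $\Sigma_k\ge1$, it follows that $\Sigma_{k+1}\le(1+Cr_k)\Sigma_k$. Since $\Sigma_0=R$, we conclude that
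$$U(Q)\le CR,\qquad \|\eta_k\|_q\le C(1+r_k^\kappa R^\alpha)\quad(k\le n). \tag{21}$$

### Step 3: a good event

We have $\log\mathcal E=\int\langle h,d\tilde W\rangle+\frac12\sum_{k<n}\mathcal I_k$ and $\sum_k\delta_k\le1$. So (20) gives
$$\log\mathcal E\le\frac{|z|^2}{2\lambda_-}+\Theta,\qquad \Theta:=\Big|\int\langle h,d\tilde W\rangle\Big|+\frac1{\lambda_-}\sum_{k<n}\big(r_k|z|\eta_k+\eta_k^2\big).$$
By (20) and (21), $E_Q\sum_{k<n}\mathcal I_k\le C(R^2+n)$. The stochastic integral in $\Theta$ therefore has $L^1(Q)$ norm at most $C(R+n)$. Using (21) for the remaining sum, we obtain
$$E_Q\Theta\le C(n+R^{1+\alpha}).$$
Also, (18) and (21) give $E_Q|z-Y_n|/r_n\le r_n|z|+E_Q\eta_n\le C$.

By Markov's inequality there is a constant $C_1$ such that the event
$$\Omega_0=\big\{|z-Y_n|\le C_1r_n,\ \ \Theta\le C_1(n+R^{1+\alpha})\big\}\in\mathcal F_{t_n}$$
has $Q(\Omega_0)\ge\frac12$. The weight $\rho=\mathcal E\mathbf 1_{\Omega_0}$ is $\mathcal F_{t_n}$-measurable and satisfies
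$$\tfrac12\le E\rho\le1,\qquad \rho\le\exp\Big(\frac{|z|^2}{2\lambda_-}+C_1(n+R^{1+\alpha})\Big). \tag{22}$$

### Step 4: the remaining scales

For $k\ge n$ let $\psi_k(w)=E[\rho\,g_k(w)]$. The definition of $\Omega_0$ and the bounds on $A_n$ give
$$\psi_n(z)\ge c_1r_n^{-m},\qquad \|\psi_n\|_\infty\le Cr_n^{-m}.$$
For $k\ge n$, Cauchy–Schwarz gives
$$E\big[\rho\sqrt{E_kB_k}\big]\le(E[\rho B_k])^{1/2}\le(E_QB_k)^{1/2}.$$
By (9), (21) and (18),
$$r_k^{-m}(E_QB_k)^{1/2}\le CR^{q/2}r_k\le Cr_k^{1/2}\le C\varepsilon_k .$$

Now multiply (11) by $\rho$ and take expectations. This yields
$$\|\psi_{k+1}-\psi_k\|_\infty\le C\varepsilon_k(1+\|\psi_k\|_\infty)\qquad(k\ge n).$$
Iterating, $1+\|\psi_k\|_\infty\le Cr_n^{-m}$ for all $k\ge n$. Consequently,
$$\psi_k(z)\ge r_n^{-m}\Big(c_1-C_2\sum_{i\ge n}\varepsilon_i\Big).$$

Choose a constant $n_0\ge1$ with $C_2\sum_{i\ge n_0}\varepsilon_i\le c_1/2$, and take
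$$n=n_0+\lceil q\log_2R\rceil .$$
Then (18) holds, $n\le CR$, and $\psi_k(z)\ge c_1/2$ for all $k\ge n$. By (22),
$$f_k(z)\ge\frac{c_1}2\exp\Big(-\frac{|z|^2}{2\lambda_-}-CR^{1+\alpha}\Big).$$
Letting $k\to\infty$ proves (17), and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $G_\tau(y)=(4\pi\tau)^{-1/2}e^{-y^2/(4\tau)}$. For $s<1$ put
$$\varphi(s)=\int_s^1\!\!\int G_{1-r}(y)^2\,dy\,dr=\sqrt{\frac{1-s}{2\pi}},\qquad \vartheta=-\frac{\varphi'}{\varphi},\qquad \pi_s(dy)=\frac{G_{1-s}(y)^2\,dy}{-\varphi'(s)} .$$
The measure $\pi_s$ is the centred Gaussian law of variance $1-s$.

### The coefficient

Let $\chi=1+\cos$ and $a(s)=\delta\,\omega(\sqrt{\varphi(s)})$, where $\delta\in(0,1]$ will be small. Constants $c,C$ in this section do not depend on $\delta$. Define
$$\sigma(s,v)=\Big(1+a(s)\chi\big(v/\sqrt{\varphi(s)}\big)\Big)^{-1/2}\quad(s<1),\qquad \sigma(1,v)=1 .$$
Then $\sigma$ is continuous and $0\le1-\sigma\le\delta\omega(1)$. In particular $\sigma\ge\frac12$ for small $\delta$. By monotonicity and concavity of $\omega$,
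$$|\sigma(s,v)-\sigma(s,v')|\le a(s)\min\big\{1,|v-v'|/\sqrt{\varphi(s)}\big\}\le\omega(|v-v'|).$$

On each interval $[0,s_1]$ with $s_1<1$, $\sigma$ is uniformly Lipschitz in $v$. So there is a unique solution on $[0,1)$ [15], and the mild formula extends it uniquely to time $1$. With $S(s,y)=\sigma(s,u(s,y))$, let
$$X_s=\int_0^s\!\!\int G_{1-r}(y)S(r,y)\,W(dr,dy),$$
so that $X_1=u(1,0)$.

It suffices to prove that
$$E\,\gamma_{\varphi(s)}(X_{s})\to\infty\qquad\text{as }s\uparrow1. \tag{23}$$
Indeed, by Chebyshev's inequality the event $|X_1-X_s|\le2\sqrt{\varphi(s)}$ has conditional probability at least $3/4$ given $\mathcal F_s$. On this event, $\gamma_{\varphi(s)}(X_s)\le C\gamma_{2\varphi(s)}(X_1)$. Hence $E\gamma_{\varphi(s)}(X_s)\le CE\gamma_{2\varphi(s)}(X_1)$. The right side would stay bounded if $X_1$ had a bounded density.

### A bridge measure

Fix $s_1\in(\frac12,1)$. For $s\le s_1$ put
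$$h(s,y)=-\frac{X_s\,G_{1-s}(y)}{\varphi(s)\,S(s,y)} .$$
We have $\|h(s,\cdot)\|_{L^2}^2\le C(s_1)X_s^2$ and $\sup_sEe^{cX_s^2}<\infty$. By Jensen's inequality, Novikov's condition holds on all sufficiently short subintervals of $[0,s_1]$. Hence the stochastic exponential $\mathcal E$ of $h$ on $[0,s_1]$ defines a probability $Q$. Under $Q$, $\tilde W=W-h\,ds\,dy$ is a white noise.

Substitute $SW=S\tilde W-G_{1-s}X_s\varphi(s)^{-1}ds\,dy$ and solve the resulting linear equation for $X$. For $s\le s_1$ this gives
$$X_s=\varphi(s)\int_0^s\!\!\int\frac{G_{1-r}(y)}{\varphi(r)}S(r,y)\,\tilde W(dr,dy),$$
$$u(s,y)=\int_0^s\!\!\int G_{s-r}(y-y')S(r,y')\,\tilde W(dr,dy')-\int_0^sG_{1+s-2r}(y)\frac{X_r}{\varphi(r)}\,dr .$$

Put $\xi_s=X_s/\sqrt{\varphi(s)}$ and $\zeta_{s,y}=u(s,y)/\sqrt{\varphi(s)}$. By the stochastic Fubini theorem, both are integrals against $S\tilde W$ of deterministic kernels that do not depend on $\sigma$. Let $\xi^0_s$ and $\zeta^0_{s,y}$ be the integrals of the same kernels against $\tilde W$. They are centred and jointly Gaussian under $Q$. By the Itô isometry,
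$$\|\xi_s-\xi^0_s\|_{L^2(Q)}\le C\delta\|\xi^0_s\|_{L^2(Q)},\qquad \|\zeta_{s,y}-\zeta^0_{s,y}\|_{L^2(Q)}\le C\delta\|\zeta^0_{s,y}\|_{L^2(Q)}. \tag{24}$$

### The Gaussian pair

The law of $(\xi_s^0,\zeta^0_{s,y})$ is the $Q$-law of $(\xi_s,\zeta_{s,y})$ in the case $\sigma\equiv1$. In that case Itô's formula gives
$$\mathcal E=\gamma_{\varphi(s_1)}(X_{s_1})/\gamma_{\varphi(0)}(0).$$
So, up to time $s_1$, $Q$ is then the law of the linear solution $u^{\rm lin}$ conditioned on $u^{\rm lin}(1,0)=0$.

We use Gaussian regression and the standard estimate $E|u^{\rm lin}(s,y)-u^{\rm lin}(1,0)|^2\le C(\sqrt{1-s}+|y|)$. They give
$$\operatorname{Var}\xi_s^0=1-\frac{\varphi(s)}{\varphi(0)}\le1,\qquad \operatorname{Var}\zeta^0_{s,y}\le C\Big(1+\frac{|y|}{\sqrt{1-s}}\Big), \tag{25}$$
$$\operatorname{Cov}(\xi_s^0,\zeta^0_{s,y})=\frac1{\varphi(0)}\int_0^sG_{1+s-2r}(y)\,dr .$$
For $s\ge\frac12$ and $|y|\le1$ this covariance is at least a positive constant, as one sees by restricting the integral to $r\le\frac12$.

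Gaussian integration by parts gives
$$E_Q\big[\chi(\zeta^0)(1-(\xi^0)^2)\big]=(1-\operatorname{Var}\xi^0)\,E_Q\chi(\zeta^0)+\operatorname{Cov}(\xi^0,\zeta^0)^2e^{-\operatorname{Var}\zeta^0/2}.$$
Both terms are nonnegative. The second is bounded below when $s\ge\frac12$ and $|y|\le\sqrt{1-s}$. So for $s\in[\frac12,s_1]$, the $\pi_s$-integral of the left side is at least an absolute constant $2c_*>0$.

Now define
$$J(s)=\int E_Q\big[\chi(\zeta_{s,y})\big(S(s,y)^2-\xi_s^2\big)\big]\,\pi_s(dy).$$
The function $\chi$ is bounded and Lipschitz. So by (24) and (25), the integrand differs from its Gaussian counterpart by at most $C\delta(1+|y|/\sqrt{1-s})^{1/2}$. The $\pi_s$-integral of this error is at most $C\delta$. We can therefore fix $\delta$, independently of $s_1$, so that
$$J(s)\ge c_*\qquad\text{for }s\in[\tfrac12,s_1]. \tag{26}$$
For all $s\le s_1$ we also have $J(s)\ge-2E_Q\xi_s^2\ge-2$, since $S\le1$.

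### Conclusion

The definition of $h$, and Itô's formula for $\xi_s^2$, give
$$E_Q\log\mathcal E=\frac12\int_0^{s_1}\!\!\int E_Q[\xi_s^2S^{-2}]\,\pi_s(dy)\,\vartheta(s)\,ds,$$
$$E_Q\xi_{s_1}^2=\int_0^{s_1}\!\!\int E_Q[S^2-\xi_s^2]\,\pi_s(dy)\,\vartheta(s)\,ds .$$
Since $S^{-2}-1=a\chi(\zeta)$ and $S^2=1-a\chi(\zeta)S^2$, these combine to
$$E_Q\Big[\log\mathcal E+\frac{\xi_{s_1}^2}2\Big]=\frac12\log\frac{\varphi(0)}{\varphi(s_1)}-\frac12\int_0^{s_1}a(s)J(s)\vartheta(s)\,ds .$$
By Jensen's inequality,
$$\log E\gamma_{\varphi(s_1)}(X_{s_1})\ge E_Q\big[\log\gamma_{\varphi(s_1)}(X_{s_1})-\log\mathcal E\big]=-\frac12\log(2\pi\varphi(0))+\frac12\int_0^{s_1}aJ\vartheta\,ds .$$
Finally, the substitution $r=\sqrt{\varphi(s)}$ gives
$$\int_{1/2}^1a(s)\vartheta(s)\,ds=2\delta\int_0^{\sqrt{\varphi(1/2)}}\omega(r)\,\frac{dr}r=\infty .$$
Together with (26), this proves (23). ∎
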